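\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\interK}{\operatorname{int}(K)}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A Short Proof of Global Convergence for Strongly Monotone Systems
with Positive Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}

\noindent
We give a short proof of the Angeli--Sontag theorem on strongly monotone
systems that commute with translations along a positive vector: solutions that
are bounded modulo these translations converge, modulo the same translations,
to a unique equilibrium. The proof makes one limit-point argument, directly on
the order. It needs no Lyapunov function, contraction metric, invariance
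principle or fixed point theorem. The consequences for competitive systems and
for chemical reactions are also derived.

\section{Introduction and Motivations}

Let $K\subset\R^n$ be a closed convex cone with nonempty interior and
$K\cap(-K)=\{0\}$. Write $p\preceq q$ if $q-p\in K$, write $p\prec q$ if in
addition $p\ne q$, and write $p\ll q$ if $q-p\in\interK$. A system with state
space $X\subset\R^n$ and flow $\varphi_t$ is \emph{strongly monotone} if
\begin{equation}\label{strong}
p\prec q\;\Rightarrow\;\varphi_t(p)\ll\varphi_t(q)
\qquad\forall\,p,q\in X,\quad\forall\,t>0 .
\end{equation}
By Hirsch's theory \cite{Hirsch,Smith}, the generic bounded solution of such a
system approaches the set of equilibria. To control \emph{every} bounded
solution one needs more structure, such as the positive first integral of
Mierczy\'nski \cite{Mier}. Angeli and Sontag \cite{AS,AS2} found a dual
condition, \emph{translation invariance} along a vector $v\in\interK$:
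\begin{equation}\label{invariance}
\varphi_t(p+\lambda v)=\varphi_t(p)+\lambda v
\qquad\forall\,p\in X,\quad\forall\,\lambda\in\R,\quad\forall\,t\ge0 .
\end{equation}
They proved that, once the direction $v$ is projected out, all bounded
solutions converge to one and the same equilibrium. Hu and Jiang \cite{HJ1,HJ2}
and Liu and Wang \cite{LW} later treated time-dependent systems and more
general group actions.

The proof in \cite{AS} constructs a Lipschitz Lyapunov function, develops an
invariance principle for a limit set of pairs, and proves uniqueness by a
separate argument. The shortest alternative known to us comes from nonlinear
Perron--Frobenius theory \cite{GG,LN}: one builds Hilbert's seminorm, shows
that the flow contracts it, and invokes Edelstein's fixed point theorem
\cite{Edelstein}.

Neither construction is needed. We show directly that \emph{the difference
between any solution and a solution that is bounded modulo $v$ converges to a
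multiple of $v$}. Applied to a time shift, this fact produces an equilibrium.
Applied to equilibria, it gives both convergence and uniqueness.

The underlying ideas have precedents. Comparing a solution with its time shift
comes from \cite{AS}, and the number $\alpha$ in our lemma is the limiting
value of the Lyapunov function used there. Sliding a translate until it
touches, and then using strong comparison, is a standard device; see
\cite{OM} for order-preserving systems with symmetry and \cite{BS} for the
large-time behavior of parabolic equations. Our contribution is to arrange
these ideas so that nothing else is required.

Section~\ref{secmain} contains the theorem and its complete proof.
Section~\ref{secchem} recovers the application to chemical reactions, and the
last section compares the proof with the contraction approach.

\section{Main Result}\label{secmain}

The setting is that of \cite{AS}. The system is
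\begin{equation}\label{system}
\dot x=f(x),
\end{equation}
where $f:X\to\R^n$ is locally Lipschitz and $X\subset\R^n$ is closed. It is
forward complete, so each $\varphi_t$, $t\ge0$, is a continuous map of $X$
into itself. We fix a unit vector $v\in\interK$ with $X+\spn\{v\}=X$. (In
\cite{AS}, $X$ is also the closure of its interior; we do not use this.)

Let $\pi=I-vv'$ be the orthogonal projection onto $v^\perp$. Under
(\ref{invariance}), the maps $\tilde\varphi_t=\pi\circ\varphi_t$ on
$\pi X=X\cap v^\perp$ satisfy $\tilde\varphi_t\circ\pi=\pi\circ\varphi_t$. They
form the flow of the \emph{projected system}
$\dot{\tilde x}=\pi f(\tilde x)$, whose equilibria are the points $e\in\pi X$
with $\tilde\varphi_t(e)=e$ for all $t\ge0$.

\medskip\noindent\textbf{Definition.}
A solution $y$ of (\ref{system}) is \emph{bounded modulo $v$} if $\pi y(t)$ is
bounded for $t\ge0$.

\begin{theorem}\label{main}
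Let (\ref{system}) satisfy (\ref{strong}) and (\ref{invariance}), and suppose
that some solution is bounded modulo $v$. Then the projected system has exactly
one equilibrium $e$, and $\pi\varphi_t(\xi)\to e$ as $t\to\infty$ for every
$\xi\in X$.
\end{theorem}

This contains Theorem~1 of \cite{AS}, which asserts uniqueness of the
equilibrium and convergence of those solutions that are bounded modulo $v$.
(If there are no such solutions, there are no equilibria either.)

We begin with two observations.
\begin{enumerate}
\item[(a)] \emph{Every vector lies in some interval
$I_c=\{z:-cv\preceq z\preceq cv\}$, $c>0$, and each $I_c$ is bounded.}
Indeed, $v\pm z/c\in K$ for large $c$. If $z_k\in I_c$ and $|z_k|\to\infty$,
then a limit point of $z_k/|z_k|$ would be a unit vector in $K\cap(-K)$.
\item[(b)] \emph{If two solutions satisfy $x(t)-y(t)\preceq av$ at one time,
they do so at all later times.} Indeed, $y+av$ is a solution, and the flow
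preserves $\preceq$.
\end{enumerate}

\begin{lemma}\label{key}
Let $x$ and $y$ be solutions, with $y$ bounded modulo $v$. Then $x(t)-y(t)$
converges to a multiple of $v$.
\end{lemma}

\begin{proof}
By (a) and (b), $z(t)=x(t)-y(t)$ stays in some $I_c$, and so is bounded. The
set
\[
A=\{a\in\R:\ z(t)\ll av\ \text{ for some }t\ge0\}
\]
is open, contains $c+1$, and is bounded below by $-c$. Hence $\alpha=\inf A$
is finite and $\alpha\notin A$. It suffices to show that $\alpha v$ is the
only limit point of $z$.

Let $z(t_k)\to d$ with $t_k\to\infty$, and pass to a subsequence along which
$q_k=\pi y(t_k)$ converges, say to $q$. By (b), $d\preceq av$ for all
$a\in A$, so $d\preceq\alpha v$. The points $q_k+z(t_k)$ and $q_k$ are
$x(t_k)$ and $y(t_k)$ translated by the same multiple of $v$. Thus they and
their limits lie in $X$, and by (\ref{invariance})
\[
z(t_k+1)=\varphi_1\bigl(q_k+z(t_k)\bigr)-\varphi_1(q_k)
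\;\longrightarrow\;\varphi_1(q+d)-\varphi_1(q).
\]
If $d\ne\alpha v$, then $q+d\prec q+\alpha v$, so this limit is $\ll\alpha v$
by (\ref{strong}) and (\ref{invariance}). Then $z(t_k+1)\ll\alpha v$ for large
$k$, contradicting $\alpha\notin A$.
\end{proof}

\begin{proof}[Proof of Main Result]
Let $y$ be bounded modulo $v$, and choose $t_k\to\infty$ such that
$\pi y(t_k)$ converges, say to $e$. For each $\tau\ge0$, the lemma with
$x(t)=y(t+\tau)$ gives
\[
\tilde\varphi_\tau(e)=\lim_k\pi y(t_k+\tau)=\lim_k\pi y(t_k)=e ,
\]
so $e$ is an equilibrium. The lemma also gives
$\pi\varphi_t(\xi)-\pi y(t)\to0$ for every $\xi\in X$. Taking $\xi=e$ shows
that $\pi y(t)\to e$. Hence $\pi\varphi_t(\xi)\to e$ for every $\xi$, and in
particular there is no other equilibrium.
\end{proof}

This completes the proof of the theorem. The companion result of \cite{AS}
concerns systems that are strongly monotone in reversed time, meaning that the
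implication in (\ref{strong}) holds for $t<0$ whenever both solutions are
defined. It follows from Theorem~\ref{main}, in a sharper form.

\begin{corollary}
Let (\ref{system}) satisfy (\ref{invariance}) and be strongly monotone in
reversed time. If a solution $y$ is bounded modulo $v$, then $\pi y(t)$ is
constant, and its value is the only equilibrium of the projected system.
\end{corollary}

\begin{proof}
Let $\Omega$ be the $\omega$-limit set of $\pi y$, which is nonempty, compact
and invariant in both time directions. Let $E$ be the set of equilibria of the
projected system. On the closed set $(\Omega\cup E)+\spn\{v\}$, the
time-reversed system satisfies the hypotheses of Theorem~\ref{main}. So $E$ is
a single point $e$, and $e\in\Omega$ because it is the limit of backward
orbits in $\Omega$.

Given $\varepsilon>0$, the interval $I_\varepsilon$ is a neighborhood of $0$,
so $\pi y(t)-e\in I_\varepsilon$ for some $t>0$. That is,
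$y(t)-\varphi_t(e)\in\lambda v+I_\varepsilon$ for some $\lambda$. By (b) in
reversed time, $y(0)-e\in\lambda v+I_\varepsilon$. Thus
$\pi y(0)-e\in\varepsilon\,\pi I_1$ for all $\varepsilon>0$, and
$\pi y(0)=e$ by (a).
\end{proof}

\section{An Application to Chemical Reactions}\label{secchem}

We use the reaction coordinates of \cite{AS}. Consider a network
$\dot S=\Gamma R(S)$ that is forward complete on $\R^n_{\ge0}$, with
stoichiometry matrix $\Gamma\in\R^{n\times m}$ and locally Lipschitz rates
$R$. Fix $\sigma\in\R^n_{\ge0}$, with stoichiometry class
$C_\sigma=(\sigma+\operatorname{Im}\Gamma)\cap\R^n_{\ge0}$. The extents of the
reactions obey
\begin{equation}\label{extent}
\dot x=R(\sigma+\Gamma x),\qquad
x\in X_\sigma=\{x\in\R^m:\sigma+\Gamma x\in\R^n_{\ge0}\}.
\end{equation}

\begin{corollary}
Suppose that (\ref{extent}) is strongly monotone with respect to a cone
$K\subset\R^m$, and that $\ker\Gamma$ is spanned by a unit vector
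$v\in\interK$. If one solution of the network in $C_\sigma$ is bounded, then
all solutions in $C_\sigma$ converge to the same steady state.
\end{corollary}

\begin{proof}
Given $x_0\in X_\sigma$, let $S$ be the solution of the network starting at
$\sigma+\Gamma x_0$, and put $x(t)=x_0+\int_0^tR(S(s))\,ds$. Then
$\sigma+\Gamma x=S$, since both sides have the same initial value and
derivative. So $x$ solves (\ref{extent}) for all $t\ge0$. Translation
invariance follows from $\Gamma v=0$. The map
$\tilde x\mapsto\sigma+\Gamma\tilde x$ is an affine bijection of
$\pi X_\sigma$ onto $C_\sigma$ that sends $\pi x(t)$ to $S(t)$. Now apply
Theorem~\ref{main}.
\end{proof}

The hypotheses are verified in \cite{AS} for the enzymatic futile cycle with
both enzymes present.

\section{Remarks on Contraction and Possible Extensions}

The contraction approach mentioned in the introduction works with
\[
H(z)=\min\{b-a:\ av\preceq z\preceq bv\}.
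\]
Starting from (a) and (b), it takes four steps:
\begin{enumerate}
\item check that $H$ is well defined and is a norm on $v^\perp$;
\item use strong monotonicity from above and from below to show that
$\tilde\varphi_1$ strictly decreases $H$-distances;
\item prove or quote Edelstein's theorem, that such a map has a unique fixed
point, to which every orbit with a limit point converges;
\item pass from $\tilde\varphi_1$ to the flow.
\end{enumerate}
The last two steps can be replaced by an argument on the invariant
$\omega$-limit set, on which a nonexpansive flow is isometric \cite{DS}, but
the first two remain. See \cite{DAJS} for a related passage from monotonicity
to contraction in reaction networks.

Lemma~\ref{key} is a limit-point argument of the kind that proves step~3.
Because it is run on the order itself, steps~1 and~2 disappear, and one
inequality suffices where $H$ needs two. It also retains the component along
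$v$, which $H$ cannot see: under the hypotheses of Theorem~\ref{main}, the
difference of any two solutions converges in $\R^n$.

Finally, the full strength of (\ref{strong}) enters only once, in the last
paragraph of the proof of Lemma~\ref{key}, and for a single pair of points.
The time $1$ used there may therefore depend on the pair. So
Theorem~\ref{main} holds, with the same proof, whenever the flow preserves
$\preceq$ and each pair $p\prec q$ satisfies $\varphi_s(p)\ll\varphi_s(q)$ for
some $s>0$.

\end{document}
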